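\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\wedge}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf Classical de Sitter Vacua at Large Flux:\\ a Uniform Bound in All Field Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fluxes that are not bounded by a tadpole condition can balance a scalar potential at arbitrarily large field distance. It has remained open whether this yields parametrically controlled classical dS solutions along some direction in field space. We exclude this for type IIA and IIB orientifolds of twisted tori with integer structure constants and Killing form bounded below, and for type IIA SU(3)-structure orientifolds with fixed geometric fluxes. For a bounded number of O-planes, we prove that $|\nabla V|\ge(\sqrt{2/3}-\epsilon)V$ in the classical regime once $\cV/g_s^2$ exceeds a threshold that is independent of the fluxes and brane numbers. We assume neither a diagonal metric nor a power-law scaling of the fields. We also show that the vacuum energies form a well-ordered set, and that only finitely many flux choices on these twisted tori admit a dS critical point.
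\end{abstract}

\section{Introduction}

Whether string theory has trustworthy de Sitter (dS) vacua is a long-standing question. The best-known scenarios \cite{KKLT,LVS} rely on quantum corrections. A more economical option is to use only supergravity with fluxes, curvature, D-branes and O-planes. This option is restricted by no-go theorems \cite{MN,HKTT}, but the classical potential does have dS critical points \cite{Caviezel,Flauger,Hunting}. One would like to move them to arbitrarily large volume $\cV$ or arbitrarily weak coupling $g_s$. Swampland conjectures \cite{OOSV,OPSV} predict instead a runaway of the Dine-Seiberg type \cite{DS}, with $|\nabla V|\ge cV$ at large field distance.

Junghans \cite{J} observed that a runaway in each individual potential does not settle the matter. An unbounded flux gives infinitely many potentials, and the onset of the runaway can recede to infinity as the flux grows. The AdS vacua of \cite{DGKT} arise in this way. It was shown in \cite{J,BCRW} that type IIA with O6-planes has no analogous dS vacua if the large field is a combination of the volume and the dilaton. For other directions, \cite{J} gave an argument that needs a simple asymptotic scaling of each term, and listed ways in which it could fail. In particular, an off-diagonal K\"ahler metric can produce negative terms with large flux coefficients. The existence of a bound $|\nabla V|\ge cV$ was also left open.

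The absence of controlled classical dS solutions was subsequently stated as a conjecture in \cite{Aopen}; see \cite{Areview} for a recent review. Grimm, Li and Valenzuela \cite{GLV} obtained a no-go theorem for limits of two moduli, using the leading asymptotic form of the Hodge norm. On the other hand, Andriot and Ruehle \cite{AR} found type IIB dS solutions in which four radii can be made arbitrarily large, so that anisotropic limits have to be taken seriously. The slope $c=\sqrt{2/3}$ was proposed in \cite{TCC} and found in \cite{ACE} to bound the slopes in many no-go theorems, each of which restricts the allowed fluxes or curvature. More recently, slope bounds were obtained for M-theory with Casimir energy \cite{ABCV} and from taxonomy rules for asymptotic potentials \cite{ELR}.

In this note, we treat all field directions and all NSNS and RR flux choices at once. We consider two classes of compactifications, defined precisely in section \ref{sec:II}: type IIA/IIB twisted tori and type IIA SU(3)-structure orientifolds. We stay in the classical regime, where no cycle is parametrically small and $g_s$ is bounded above. In Planck units, our main result is that for every $\epsilon>0$ there is a number $\Delta_*$ such that
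\begin{equation}
|\nabla V|\ \ge\ \Big(\sqrt{\tfrac23}-\epsilon\Big)V\qquad\text{whenever}\qquad \Delta\equiv\ln\frac{\cV}{g_s^2}\ \ge\ \Delta_* .\label{main}
\end{equation}
The threshold $\Delta_*$ does not depend on the fluxes or the brane numbers. Hence there are no dS critical points, stable or not, at parametrically large volume or parametrically weak coupling, whatever the other fields do. The number of moduli is arbitrary, and axions and off-diagonal metrics are included. We also prove that the vacuum energies can accumulate only from below, so that the positive ones stay away from zero. On the twisted tori, the number of flux choices with a dS critical point is finite.

Several ingredients come from earlier work. That the sign of the flux terms distinguishes dS from AdS is the idea behind the argument in \cite{J}. An upper bound on $V$ by a cutoff scale is known to constrain the average slope of a given potential \cite{HW,HVWW}. Curve selection is a standard route to gradient inequalities \cite{Kurdyka}. Tame geometry and reduction theory entered Hodge theory in \cite{BKT} and the study of flux vacua in \cite{BGST,Grimm}, where the relevant flux norm is bounded by a tadpole. Our new step is a monotonicity property of \emph{unbounded} fluxes, which makes the slope bound pointwise and uniform in the fluxes.

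Our statements concern the classical potential with smeared sources. We prove that $\Delta_*$ exists but do not compute it, so dS solutions with merely numerical control remain possible.

The plan is the following. Section \ref{sec:gen} gives the general argument. In section \ref{sec:II}, we verify its assumptions in type II compactifications and discuss its limitations. Section \ref{sec:concl} contains our conclusions.

\section{Closing the flux loophole}
\label{sec:gen}

The mechanism is easiest to see for a diagonal potential $V=U(p)+\sum_iZ_i(p)n_i^2$. Here $p$ denotes the moduli, the $n_i$ are fluxes and $Z_i>0$. Suppose there is a smooth family of critical points $(p(s),n(s))$ along which each flux is constant or grows in absolute value. Since the derivatives with respect to $p$ vanish,
\begin{equation}
\frac{\dd V}{\dd s}=2\sum_iZ_i\,n_in_i'\ \ge\ 0,\qquad {}'=\frac{\dd}{\dd s}.\label{simple}
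\end{equation}
The function $U$, which contains the O-planes, has dropped out. The vacuum energy can rise to zero from below, as in \cite{DGKT}, but it cannot fall to zero from above. To turn this into a proof, we have to produce such a family from an arbitrary sequence of solutions, and we have to control off-diagonal terms.

\subsection{Setup}

We call a set or function \emph{definable} if it is definable in the o-minimal structure $\mathbb{R}_{\rm an,exp}$ \cite{vdDM}. This includes everything built from polynomials, exponentials, logarithms and analytic functions on compact boxes by means of algebraic operations, composition, differentiation, inequalities and quantifiers. We use three standard facts \cite{vdD}.
\begin{itemize}
\item[(T1)] For a definable family of non-empty sets $S_s$, $s>0$, there is a definable curve $x(s)\in S_s$.
\item[(T2)] A definable function of $s$ is $C^1$ and monotonic for large $s$, so it has a limit in $[-\infty,\infty]$.
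\item[(T3)] If $u,v$ are definable and $v\to\infty$, then $v'>0$ for large $s$ and $\lim u'/v'=\lim u/v$. In particular, $u'=o(v')$ if $u$ is bounded.
\end{itemize}
The last fact is l'H\^opital's rule, where the limits exist by (T2).

We call a positive definite symmetric matrix $Z$ \emph{$\kappa$-reduced} if
\begin{equation}
|Z_{ij}|\le\kappa Z_{ii}\quad\text{for all }i,j,\qquad Z\ge\kappa^{-1}\operatorname{diag}(Z_{11},\dots,Z_{mm}).\label{red}
\end{equation}
For example, a Minkowski-reduced matrix has this property with $\kappa$ depending only on its size $m$.

Let the field space $P$ be a definable manifold, and let $\cC\subset P$ be a definable region of interest. Gradients are always taken in $P$. We consider potentials
\begin{equation}
V(p,M)=U(p)+\sum_{\alpha=1}^k\big[\tr Z_\alpha(p)M_\alpha\big]^{\gamma_\alpha},\qquad\gamma_\alpha>0,\label{V}
\end{equation}
with the following properties.
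\begin{itemize}
\item[(A1)] The function $U$ and the positive definite matrices $Z_\alpha$ are definable and $C^1$. No sign is assumed for $U$.
\item[(A2)] The parameters $M_\alpha$ range over the positive semi-definite integer matrices.
\item[(A3)] There are a number $\kappa$ and finitely many rational bases such that, at every point of $\cC$, each $Z_\alpha$ is $\kappa$-reduced in one of these bases.
\end{itemize}
A flux vector $n$ corresponds to $M=nn^T$ and $\gamma=1$. A brane whose tension is the norm of its charge vector corresponds to $\gamma=1/2$. We impose no tadpole conditions or Bianchi identities, since they only select a subset of the allowed $M_\alpha$.

\subsection{Argument}

The following lemma replaces \eqref{simple}.

\begin{lemma}\label{mono}
Let $Z(s)$ and $M(s)$ be definable curves of real symmetric matrices, with $Z$ $\kappa$-reduced and $M\ge0$. Suppose that each $M_{ii}$ is constant or tends to infinity, and that $M_{ij}$ is constant whenever $M_{ii}$ and $M_{jj}$ are. Then $\tr ZM'\ge0$ for large $s$.
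\end{lemma}

\begin{proof}
Let $I$ be the set of indices with $M_{ii}\to\infty$. If $I$ is empty, then $M'=0$. Otherwise $\Sigma=\sum_{i\in I}Z_{ii}M'_{ii}$ is positive for large $s$. Divide $I$ into classes, putting $i$ and $j$ in the same class if $M_{ii}/M_{jj}$ has a finite non-zero limit.

Take two indices that are not both outside $I$ and do not lie in a common class. We can label them such that $j\in I$ and $M_{ii}=o(M_{jj})$. Then $|M_{ij}|\le\sqrt{M_{ii}M_{jj}}=o(M_{jj})$, and (T3) gives $M'_{ij}=o(M'_{jj})$. Since $|Z_{ij}|\le\kappa Z_{jj}$, this pair contributes $o(\Sigma)$ to $\tr ZM'$.

Now fix a class, and let $\nu$ be one of its diagonal entries. Within the class, $M_{ij}/\nu$ tends to a positive semi-definite matrix $\mu_{ij}$ with $\mu_{ii}>0$. By (T3), $M'_{ij}=(\mu_{ij}+o(1))\nu'$. The second condition in \eqref{red} gives $\sum Z_{ij}\mu_{ij}\ge\kappa^{-1}\sum Z_{ii}\mu_{ii}$, and the first one bounds the error terms by $o(\nu'\sum Z_{ii})$. Adding all contributions, we find $\tr ZM'\ge(\kappa^{-1}+o(1))\Sigma$.
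\end{proof}

Next we construct the family. Note that \eqref{V} also makes sense for real $M_\alpha\ge0$.

\begin{lemma}\label{curve}
Assume (A1)--(A3). Let $S_s$ be a definable family of sets of pairs $(p,M)$, with $p\in\cC$ and real $M_\alpha\ge0$, which shrinks as $s$ increases. Suppose that every $S_s$ contains a pair with integer $M$. Then there is a definable curve $(p(s),M(s))\in S_s$ such that, for large $s$,
\begin{equation}
\frac{\dd}{\dd s}V(p(s),M(s))\ \ge\ \frac{\partial V}{\partial p^i}\,p'^{\,i}.\label{key}
\end{equation}
\end{lemma}

\begin{proof}
Choose a pair with integer $M$ in each of $S_1,S_2,\dots$. By (A3), we can pass to a subsequence on which each $Z_\alpha$ is $\kappa$-reduced in one fixed basis. In these bases the entries of the $M_\alpha$ are rational with a fixed denominator, so a bounded entry takes finitely many values. After passing to a further subsequence, the entries therefore behave as in Lemma \ref{mono}.

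Let $\tilde S_s\subset S_s$ be the subset on which the $Z_\alpha$ are $\kappa$-reduced in these bases, the constant entries take their constant values, and the remaining diagonal entries exceed $s$. This family is definable. Each $\tilde S_s$ contains all sufficiently late members of our subsequence, so (T1) gives a curve in $\tilde S_s$. Along it, each $M_\alpha$ vanishes either identically or nowhere. The two sides of \eqref{key} differ by
\begin{equation}
\sum_{M_\alpha\neq0}\gamma_\alpha\,[\tr Z_\alpha M_\alpha]^{\gamma_\alpha-1}\,\tr Z_\alpha M'_\alpha ,
\end{equation}
which is non-negative by Lemma \ref{mono}.
\end{proof}

\begin{theorem}\label{wo}
Assume (A1)--(A3). The set of values of $V$ at critical points in $\cC$, taken over all $M$, contains no infinite strictly decreasing sequence. In particular, if there are dS critical points, there is a smallest positive vacuum energy.
\end{theorem}

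\begin{proof}
Suppose that critical values decrease strictly to $v\ge-\infty$. Let $S_s$ consist of the critical points with $v<V<v+1/s$, or with $V<-s$ if $v=-\infty$. Along the curve of Lemma \ref{curve}, $V$ is larger than $v$ and tends to $v$. But it is non-decreasing by \eqref{key}, a contradiction.
\end{proof}

\begin{theorem}\label{slope}
Assume (A1)--(A3), and let $P$ carry a definable metric and a definable function $\Delta$. Suppose that, for some $c>0$, every definable curve in $\cC$ with $\Delta\to\infty$ satisfies
\begin{equation}
|p'|\le\big(c^{-1}+o(1)\big)\Delta'.\label{speed}
\end{equation}
Then for all $0<\epsilon<c$ and $C>0$ there is a $\Delta_*$, independent of $M$, such that $|\nabla V|\ge(c-\epsilon)V$ at all points of $\cC$ with $\Delta\ge\Delta_*$ and $0<V\le C\e^{-\Delta}$.
\end{theorem}

\begin{proof}
If not, Lemma \ref{curve} applies to the sets $S_s$ defined by $\Delta\ge s$, $0<V\le C\e^{-\Delta}$ and $|\nabla V|<(c-\epsilon)V$. Along the resulting curve, \eqref{key} and \eqref{speed} give
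\begin{equation}
-\frac{\dd\ln V}{\dd s}\le\frac{|\nabla V|}{V}\,|p'|\le\Big(1-\frac{\epsilon}{c}+o(1)\Big)\Delta'.
\end{equation}
By (T3), $\lim(-\ln V)/\Delta\le1-\epsilon/c$. This contradicts $V\le C\e^{-\Delta}$.
\end{proof}

\subsection{Reduced matrices}

To check (A3) and \eqref{speed}, we need a normal form. From now on, $x\lesssim y$ means that $x/y$ is bounded by a constant that depends neither on the point in $\cC$ nor on the fluxes. We write $x\asymp y$ if also $y\lesssim x$.

\begin{lemma}\label{nf}
(a) Let $Z=A^TDA$ with $D$ positive and diagonal and $\det A=1$. If $A$ and $DAD^{-1}$ are bounded, then $Z$ is $\kappa$-reduced, with $\kappa$ depending only on the bound and the size of $Z$.

(b) Conversely, every $\kappa$-reduced $Z$ has this form, with $D_i\asymp Z_{ii}$.

(c) Let $Z(s)$ be a definable curve of $\kappa$-reduced matrices, let $\Delta(s)\to\infty$ be definable, and suppose that the limits $\lambda_i=\lim(\ln Z_{ii})/\Delta$ are finite. Then the eigenvalues of $Z^{-1}Z'$ are $(\lambda_i+o(1))\Delta'$.
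\end{lemma}

\begin{proof}
(a) In absolute value, the entries of $\tilde A=D^{1/2}AD^{-1/2}$ are geometric means of those of $A$ and $DAD^{-1}$. Since $\det\tilde A=1$, both $\tilde A$ and $\tilde A^{-1}$ are bounded. Hence $Z=D^{1/2}\tilde A^T\tilde AD^{1/2}\asymp D$ as quadratic forms, which gives the second condition in \eqref{red}. The first follows because $ZD^{-1}=A^T(DAD^{-1})$ is bounded.

(b) Order the basis $e_i$ by increasing $Z_{ii}$. The Gram-Schmidt procedure gives $Z=A^TDA$ with $A$ upper triangular and $A_{ii}=1$. Here $D_i$ is the minimum of $Z$ on $e_i+\operatorname{span}(e_1,\dots,e_{i-1})$, so $\kappa^{-1}Z_{ii}\le D_i\le Z_{ii}$. For $j>i$ we have $D_iA_{ij}=Z_{ij}-\sum_{l<i}D_lA_{li}A_{lj}$, and induction on $i$ shows that $A$ is bounded. So is $DAD^{-1}$, because $D_i\lesssim D_j$ for $i<j$.

(c) The ordering in (b) can be taken constant for large $s$. The matrix $Z^{-1}Z'$ is similar to the symmetric matrix
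\begin{equation}
D^{-1}D'+X+X^T,\qquad X=D^{1/2}A'A^{-1}D^{-1/2}.
\end{equation}
By (T3), $D_i'/D_i=(\lambda_i+o(1))\Delta'$ and $A'=o(\Delta')$. Since $A'A^{-1}$ is upper triangular and $D_i\lesssim D_j$ for $i<j$, also $X=o(\Delta')$.
\end{proof}

\section{Weakly coupled dS vacua in type II}
\label{sec:II}

We measure internal lengths in the string frame with $2\pi\sqrt{\alpha'}=1$. Up to a constant factor, the classical 4d potential in Planck units is
\begin{equation}
V=\e^{-\Delta}W,\qquad W=W_{\rm NS}+W_{\rm RR}+W_{\rm D}-W_{\rm O},\qquad\e^{\Delta}=\cV/g_s^2.\label{W}
\end{equation}
With all other fields fixed, the four terms in $W$ scale like $1$, $g_s^2$, $g_s$ and $g_s$. The RR and D-brane terms $W_{\rm RR}$ and $W_{\rm D}$ are non-negative, and $W_{\rm O}$ comes from the O-planes. The variation of $g_s$ enters the field-space metric only through a term $\frac12\Delta'^2$ in $|p'|^2$.

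\begin{lemma}\label{dil}
Suppose that \eqref{W} satisfies (A1)--(A3), that $W_{\rm O}$ is bounded above on $\cC$, and that every definable curve in $\cC$ with $\Delta\to\infty$ obeys
\begin{equation}
|p'|^2\le\big(\tfrac32+o(1)\big)\Delta'^2.\label{32}
\end{equation}
Then \eqref{main} holds on $\cC$.
\end{lemma}

\begin{proof}
Let $W_{\rm O}\le w$ with $w>0$. The vector $g_s\partial_{g_s}$ has length $\sqrt2$, and
\begin{equation}
g_s\partial_{g_s}V=\e^{-\Delta}(2W+2W_{\rm RR}+W_{\rm D}-W_{\rm O})\ge\e^{-\Delta}(2W-w).\label{dileq}
\end{equation}
If $W\ge2w$, this gives $|\nabla V|\ge\frac{3}{2\sqrt2}V>\sqrt{2/3}\,V$. If $0<W<2w$, Theorem \ref{slope} applies with $C=2w$. For $W\le0$ there is nothing to prove.
\end{proof}

\subsection{Twisted tori}

We first consider type IIA or IIB on a twisted torus \cite{SS}. The one-forms $e^a$ satisfy $\dd e^a=-\frac12f^a{}_{bc}e^b\w e^c$, with integer and unimodular structure constants. We denote the Killing form by $k_{ab}=f^c{}_{da}f^d{}_{cb}$. The fields are $g_s$, a constant metric $g_{ab}$, a constant two-form $b$ and a constant polyform $\xi$ of RR axions. They are invariant, up to the usual signs, under a finite group $\Theta\subset GL(6,\mathbb Z)$ of orbifold and orientifold actions. The field strengths are
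\begin{equation}
H=h+\dd b,\qquad F=\e^b\w(n+\dd\xi-h\w\xi),\label{HF}
\end{equation}
with integer forms $h$ and $n$. Writing $|\cdot|$ for the norm defined by $g$, we have
\begin{align}
W={}&\tfrac14|f|^2+\tfrac12g^{ab}k_{ab}+\tfrac12|H|^2+\tfrac12g_s^2|F|^2\notag\\
&+g_s\sum_j|\e^b\w Q_j|+\sum_j|Y_j|-g_s\sum_I\nu_I|\delta_I|.\label{Wtt}
\end{align}
The first two terms equal $-R^{(6)}$. The integer polyform $Q_j$ is the charge of a stack of D-branes or anti-D-branes of any dimension, and $|\e^b\w Q_j|$ is its DBI volume divided by $\cV$. The integer tensors $Y_j$ describe stacks of NS5-branes or KK monopoles. For an NS5-brane, $Y$ is the form dual to the wrapped cycle; for a monopole, that form is tensored twice with the vector along the NUT circle. Finally, $\delta_I$ is the primitive integer form dual to the fixed directions of an involution in $\Theta$, and $\nu_I$ is the total tension of the corresponding (anti-)O-planes. The field-space metric is
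\begin{equation}
|p'|^2=\tfrac14\tr(g^{-1}g')^2+\tfrac12\Delta'^2+\tfrac12|b'|^2+\tfrac12g_s^2|\e^b\w\xi'|^2.\label{Gtt}
\end{equation}

These expressions are covariant under $GL(6,\mathbb Z)$. By reduction theory \cite[\S\S1, 4]{Borel}, we can choose a \emph{reduced basis}, in which
\begin{equation}
g=A^T\operatorname{diag}(r_1^2,\dots,r_6^2)A,\qquad |A_{ab}|\le\tfrac12\ \ (a<b),\qquad r_a^2\le\tfrac43r_{a+1}^2,\label{siegel}
\end{equation}
with $A$ upper triangular and $A_{aa}=1$. Moreover, only finitely many elements of $GL(6,\mathbb Z)$ map some metric of this form to a metric of this form.

We fix positive numbers $r_0$, $g_0$ and positive integers $N$, $\beta$, and we assume:
\begin{itemize}
\item[(i)] All non-zero lattice vectors have length at least $r_0$, and $g_s\le g_0$.
\item[(ii)] There are at most $N$ O-planes and at most $N$ stacks of branes or monopoles. The charge of each stack is arbitrary.
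\item[(iii)] The matrix $k+\beta\,\mathbf 1$ is positive semi-definite in a reduced basis.
\end{itemize}
Condition (iii) does not bound the geometric fluxes. It holds for all nilpotent algebras, where $k=0$, and for all solvable algebras with real roots, where $k\ge0$. For a suitable $\beta$, it holds for any fixed algebra with a diagonal metric, as in the $\mathbb Z_2\times\mathbb Z_2$ models. It also holds for arbitrary algebras and metrics as long as $|f|r_6$ is bounded, because $k\ge-|f|^2g$ and $g\lesssim r_6^2\,\mathbf 1$. Thus it can only fail if the mass scale $|f|$ lies parametrically above the lightest KK scale $1/r_6$.

\begin{theorem}\label{tt}
Consider all potentials \eqref{Wtt} and all field values that satisfy (i)--(iii).

(a) The bound \eqref{main} holds, with $\Delta_*$ depending only on $\epsilon,r_0,g_0,N,\beta$.

(b) The set of critical values of $V$ contains no infinite strictly decreasing sequence.

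(c) Up to $GL(6,\mathbb Z)$ and axion shifts, only finitely many choices of $(f,h,n,Q_j,Y_j)$ admit a dS critical point.
\end{theorem}

\begin{proof}
\emph{Reduction to finitely many families.} Work in a reduced basis for which (iii) holds. Since $\Theta$ preserves $g$, there are only finitely many possibilities for $\Theta$, its signs and the $\delta_I$. By (ii), the same is true for the $\nu_I$. It suffices to treat one possibility, and we let $P$ be the corresponding space of invariant fields.

For invariant integer forms $b_0$ and $\xi_0$, the transformations
\begin{align}
&b\to b+b_0,\qquad h\to h-\dd b_0,\qquad(n,\xi,Q_j)\to\e^{-b_0}\w(n,\xi,Q_j),\notag\\
&\xi\to\xi+\xi_0,\qquad n\to n-\dd\xi_0+h\w\xi_0\label{shift}
\end{align}
preserve \eqref{Wtt}, \eqref{Gtt} and the integrality of the charges. We use them to move $b$ and $\xi$ into a fixed compact box. Let $\cC$ be the region defined by this box, \eqref{siegel}, $r_1\ge r_0$ and $g_s\le g_0$. On $\cC$, all $r_a\gtrsim1$. Hence $g^{-1}$ is bounded, and so is $W_{\rm O}$.

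\emph{Assumptions (A1)--(A3).} We set $U=-\e^{-\Delta}(\frac\beta2\tr g^{-1}+W_{\rm O})$. Up to the positive factor $\e^{-\Delta}$, which does not affect \eqref{red}, the remaining terms are
\begin{equation}
\tfrac14|f|^2+\tfrac12|H|^2+\tfrac12g_s^2|F|^2,\qquad\tfrac12\tr g^{-1}(k+\beta\,\mathbf 1),\qquad g_s|\e^b\w Q_j|,\qquad|Y_j|.\label{terms}
\end{equation}
The first is a positive definite quadratic form in the integer vector $(f,h,n)$. In the second, we treat $k+\beta\,\mathbf 1$ as an independent matrix $M$, which only enlarges the family. The others have $\gamma=1/2$. This gives (A1) and (A2).

Each of the quadratic forms in \eqref{terms} can be written as $\hat A^T\hat D\hat A$ with $\hat A=\rho(A)L$. Here $\rho$ is the relevant tensor representation, and $\hat D$ is diagonal with entries that are monomials in $r_a$ and $g_s$. The unipotent matrix $L$ implements $(f,h,n)\mapsto(f,H,F)$ or $Q\mapsto\e^b\w Q$, and $L=1$ in the other two cases. Clearly $\hat A$ is bounded and has unit determinant. With $D=\operatorname{diag}(r_a^2)$, the matrix $\hat D\rho(A)\hat D^{-1}=\rho(DAD^{-1})$ is bounded by \eqref{siegel}. Up to fixed numerical factors, $\hat DL\hat D^{-1}$ is obtained from $L$ by the replacements
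\begin{equation}
b_{ab}\to\frac{b_{ab}}{r_a^2r_b^2},\qquad\xi_{a_1\dots a_q}\to\frac{g_s^2\,\xi_{a_1\dots a_q}}{r_{a_1}^2\cdots r_{a_q}^2},
\end{equation}
as one sees by counting the indices in \eqref{HF}. It is therefore bounded on $\cC$. Lemma \ref{nf}(a) now gives (A3), and statement (b) follows from Theorem \ref{wo}.

\emph{The slope.} Take a definable curve in $\cC$ with $\Delta\to\infty$. In $\Delta=\sum_a\ln r_a-2\ln g_s$, every term is bounded below. The limits $\ell_a=\lim(\ln r_a)/\Delta$ therefore satisfy $\ell_a\ge0$ and $\sum_a\ell_a\le1$. By Lemma \ref{nf}(c),
\begin{equation}
\tfrac14\tr(g^{-1}g')^2=\Big(\sum_a\ell_a^2+o(1)\Big)\Delta'^2\le(1+o(1))\Delta'^2.
\end{equation}
The axions are bounded, and so are their kinetic coefficients. By (T3), they contribute $o(\Delta'^2)$ to \eqref{Gtt}. This proves \eqref{32}, and (a) follows from Lemma \ref{dil}.

\emph{Finiteness.} By (a), all dS critical points lie in a compact subset $\{\Delta\le\Delta_*\}$ of $\cC$. At such a point, \eqref{dileq} gives $W\le w/2$. The non-negative terms \eqref{terms} sum to $W+W_{\rm O}+\frac\beta2\tr g^{-1}$ and are therefore bounded. On a compact set, the quadratic forms are uniformly positive definite, so the integers $(f,h,n,Q_j,Y_j)$ are bounded. This proves (c).
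\end{proof}

\subsection{SU(3)-structure orientifolds}

We now turn to the type IIA models in which \cite{J} located the off-diagonal loophole. We use the standard effective theory \cite{GL,MPQS}, in which the fields are expanded in a finite set of forms. The moduli are $g_s$, the K\"ahler moduli in $J=t^a\omega_a$, the axions $b=b^a\omega_a$, a three-form axion $\xi$, and the complex structure moduli $z$ on the real locus selected by the orientifold. The geometric fluxes define a fixed integer map $\dd$ on the expansion forms. The field strengths are again given by \eqref{HF}, and
\begin{equation}
W=\frac1\cV\Big[\tfrac12\|H\|^2+\tfrac12g_s^2\|F\|^2+E(t,z)+\sum_iN_iT_i-g_sT_{\rm O}\Big].\label{Wsu}
\end{equation}
Here $\|v\|^2=\int v\w\star v$ is the Hodge norm and $E=-\int R^{(6)}$. We allow $E$ to be \emph{any} definable $C^1$ function, which covers the usual expressions in terms of $t$ and the periods. The $T_i$ are finitely many positive, definable $C^1$ tensions of (anti-)D6-branes, KK monopoles and NS5-branes, with arbitrary multiplicities $N_i\ge0$. The term $T_{\rm O}$ is a fixed sum of (anti-)O6-plane volumes $\int j_I\w\operatorname{Re}\Omega$, with fixed three-forms $j_I$ and $\|\operatorname{Re}\Omega\|^2=4\cV$. The field-space metric is
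\begin{equation}
|p'|^2=\tfrac12\Delta'^2+2K_{i\bar\jmath}\,z'^i\bar z'^{\bar\jmath}-\tfrac12(\partial_a\partial_b\ln\cV)(t'^at'^b+b'^ab'^b)+\frac{g_s^2}{2\cV}\|\xi'\|^2,\label{Gsu}
\end{equation}
where $K_{i\bar\jmath}$ is the Weil-Petersson metric.

We use the shift symmetries to keep $b$ and $\xi$ bounded, and we define the classical region $\cC$ by three conditions.
\begin{itemize}
\item[(I)] We have $g_s\le g_0$ and $t^a\ge t_0>0$. The volume $\cV(t)$ is a cubic form with non-negative integer intersection numbers, and the Hodge-Riemann relations hold for $t^a>0$, as they do for a cone generated by nef classes. Finitely many such cones are allowed.
\item[(II)] The periods of $\Omega$ are those of a polarized variation of Hodge structure. The moduli $z$ range over finitely many patches, each of which is a compact coordinate patch or an asymptotic patch of the kind described in the theorem quoted below. This covers large complex structure and all other types of boundary, with any number of moduli.
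\item[(III)] Every non-zero integer three-form $v$ satisfies $\cV\|v\|^2\ge v_0$, for a fixed $v_0>0$.
\end{itemize}
On a torus, $\cV\|v\|^2$ is the squared volume of the three-cycle dual to $v$. Condition (III) thus expresses that no three-cycle is parametrically substringy. Below, we only use it for the finitely many basis vectors that occur, so $\cC$ can be taken definable.

We need the following result of Bakker, Klingler and Tsimerman \cite[Theorem 1.5 and its proof in section 4]{BKT}. \emph{Consider a polarized variation of integral Hodge structure with unipotent monodromy on a product of punctured discs, lifted to a product of upper half-planes with coordinates $\tau^j$. On a region $|\operatorname{Re}\tau^j|\le R$, $\operatorname{Im}\tau^j\ge\eta>0$, the periods and the Hodge norm are definable. There are a number $\kappa$ and finitely many rational flat bases such that, at each point of the region, the Hodge norm is $\kappa$-reduced in one of them.} Unpunctured factors are included as the case of trivial monodromy. The statement concerns the exact Hodge norm, with all subleading terms.

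\begin{theorem}\label{su}
Under (I)--(III), the potential \eqref{Wsu} satisfies \eqref{main}, with $\Delta_*$ independent of $h$, $n$ and the $N_i$. Its critical values contain no infinite strictly decreasing sequence.
\end{theorem}

\begin{proof}
\emph{Assumptions (A1)--(A3).} Let $Z_3$ be the Hodge norm on three-forms, and let $Z_{\rm ev}$ be the quadratic form $n\mapsto\|\e^b\w n\|^2$ on even forms. By (I), $Z_{\rm ev}$ is the Hodge norm of the large-volume nilpotent orbit in the variables $b^a+it^a$ \cite{Cattani}. The quoted theorem therefore applies to both forms. We restrict to a part of $\cC$ on which they are reduced in fixed bases.

The field strengths are affine in $(h,n)$. To make them linear, we add a component $n_0$, to be set to 1, and define
\begin{equation}
Z(n_0,h,n)=D_0n_0^2+Z_3(h+n_0\dd b)+g_s^2Z_{\rm ev}(n+n_0\dd\xi-h\w\xi),
\end{equation}
with $D_0=\tr Z_3+g_s^2\tr Z_{\rm ev}$. The extra term $D_0$ is subtracted again in $U$, which also contains $E$ and $T_{\rm O}$. The terms $N_iT_i$ correspond to $1\times1$ matrices. Hence (A1) and (A2) hold.

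By Lemma \ref{nf}(b), the direct sum $D_0\oplus Z_3\oplus g_s^2Z_{\rm ev}$ has a normal form $A^TDA$. Then $Z=(AL)^TD(AL)$, where $L$ is the bounded unipotent map
\begin{equation}
L(n_0,h,n)=(n_0,\ h+n_0\dd b,\ n+n_0\dd\xi-h\w\xi).
\end{equation}
By Lemma \ref{nf}(a), it remains to show that $DLD^{-1}$ is bounded. The column of $n_0$ is bounded because $D_i\lesssim D_0$ for all $i$. The only other off-diagonal entries send a three-form basis vector $e_j$ to a multiple of the unit six-form, whose squared norm is $g_s^2/\cV$. By the second condition in \eqref{red}, every basis vector $e_l$ in the expansion of that six-form has $D_l\lesssim g_s^2/\cV$. By (III), $D_j\gtrsim1/\cV$. So $D_l/D_j\lesssim g_s^2$ is bounded. This proves (A3), and Theorem \ref{wo} gives the second statement.

\emph{Size of the norms.} Condition (III) and \eqref{red} give $Z_3\gtrsim\cV^{-1}\mathbf 1$. Since the Hodge star preserves the intersection form, $Z_3^{-1}$ is related to $Z_3$ by a constant change of basis. Therefore
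\begin{equation}
\cV^{-1}\,\mathbf 1\lesssim Z_3\lesssim\cV\,\mathbf 1,\qquad\cV\lesssim\e^\Delta,\label{size}
\end{equation}
where the last inequality uses $g_s\le g_0$. The Cauchy-Schwarz inequality gives $T_{\rm O}\lesssim\sqrt\cV\sum_I\|j_I\|\lesssim\cV$, so $W_{\rm O}$ is bounded.

\emph{The slope.} Take a definable curve in $\cC$ with $\Delta\to\infty$. By \eqref{size} and (T3), the $\xi$ term in \eqref{Gsu} is $o(\Delta'^2)$.

For the complex structure, \eqref{size} and Lemma \ref{nf}(c) show that the eigenvalues of $Z_3^{-1}Z_3'$ are at most $(1+o(1))\Delta'$ in absolute value. Along the curve, the flat connection is the sum of a connection that preserves the Hodge norm and of $\theta+\theta^\dagger$, where $\theta$ maps $H^{q,3-q}$ to $H^{q-1,4-q}$. Hence $Z_3^{-1}Z_3'=-2(\theta+\theta^\dagger)$. We have $\theta^\dagger\Omega=0$ and $\|\theta\Omega\|^2=K_{i\bar\jmath}z'^i\bar z'^{\bar\jmath}\|\Omega\|^2$. It follows that
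\begin{equation}
2K_{i\bar\jmath}\,z'^i\bar z'^{\bar\jmath}\le\big(\tfrac12+o(1)\big)\Delta'^2.
\end{equation}

For the K\"ahler moduli, write $\cV$ as a sum of positive monomials proportional to $\prod_a(t^a)^{m_a}$. Let $\langle\cdot\rangle$ denote the average over these monomials, weighted by their size. For any vector $x^a=y_at^a$ (no sum),
\begin{equation}
-x^ax^b\partial_a\partial_b\ln\cV=\Big\langle\sum_am_ay_a^2\Big\rangle-\Big(\langle(m\cdot y)^2\rangle-\langle m\cdot y\rangle^2\Big)\le\max_m\sum_am_ay_a^2.\label{kahler}
\end{equation}
The limits $\ell_a=\lim(\ln t^a)/\Delta$ are non-negative by (I). Every monomial is $\lesssim\e^\Delta$, so $m\cdot\ell\le1$. The $\ell_a$ are finite, since each $t^a$ occurs in some monomial. For $x=t'$ we have $y_a=(\ell_a+o(1))\Delta'$, and $\sum_am_a\ell_a^2\le(m\cdot\ell)^2\le1$. For $x=b'$ we have $y_a=o(\Delta')$. The K\"ahler term in \eqref{Gsu} is therefore also at most $(\frac12+o(1))\Delta'^2$.

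Together with the term $\frac12\Delta'^2$, these estimates give \eqref{32}. Lemma \ref{dil} completes the proof.
\end{proof}

\subsection{Caveats}

Let us first explain why the off-diagonal loophole of \cite{J} is not realized. The toy potential of that paper can be written as
\begin{equation}
V=\tfrac72n_1^2\e^{-\phi}-4n_1n_2\e^{-2\phi}+\tfrac32n_2^2\e^{-3\phi}.
\end{equation}
This is a positive definite form in the fluxes. For $n=(1,\lambda)$, it has a dS minimum at $\phi=\ln\lambda$ with $V=1/\lambda$. Positivity alone is thus not enough, and (A3) cannot be dropped. Indeed, $|Z_{12}|/Z_{22}$ grows like $\e^\phi$ here. The off-diagonal K\"ahler metric suggested in \cite{J} has the same feature. The theorem of \cite{BKT} shows that an actual Hodge norm becomes reduced in a fixed rational basis once the axions are confined to a bounded range, and the shift symmetries always allow this.

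Our conclusions cannot easily be strengthened. The AdS vacua of \cite{DGKT} show that critical values can accumulate from below. Furthermore, a 5d dS critical point compactified on a large circle has slope exactly $\sqrt{2/3}$. Raising the constant in Theorem \ref{tt}, for instance to the value $\sqrt2$ discussed in \cite{ABCV,ELR}, would therefore also exclude classical dS in five dimensions in the same class.

Some geometries are not covered. In Theorem \ref{tt}, we do not treat Killing forms that are unbounded below, or lattices for which the structure constants are not integers. The solutions of \cite{AR} exploit the second possibility: as explained there, only products of their structure constants are quantized. In Theorem \ref{su}, the topology and the geometric fluxes are fixed. Sequences with more and more O-planes, which were proposed in \cite{J,BCRW} as a route to better control, lie outside both theorems.

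Finally, we have not included warping or quantum corrections. Theorem \ref{wo} survives any definable correction that is independent of the fluxes, since this only changes $U$. It need not survive corrections that depend on the fluxes with an indefinite sign, such as those used in \cite{KKLT,LVS}.

\section{Conclusions}
\label{sec:concl}

We have shown that unbounded fluxes do not lead to parametrically controlled classical dS solutions in two broad classes of type II orientifolds, in any direction of field space. The potential obeys \eqref{main} with a threshold that is uniform in the fluxes. For these classes, this closes the off-diagonal loophole of \cite{J} and establishes the gradient bound left open there. It also proves the parametric form of the conjecture of \cite{Aopen} in these classes. The reason is simple: at a critical point, the vacuum energy responds only to the explicit flux dependence, and reduction theory guarantees that a growing flux eventually costs energy.

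The most important open problem is to make $\Delta_*$ explicit and to find its dependence on the number of O-planes. This would decide how much numerical control a classical dS solution can have. It would also be interesting to remove condition (iii), and to see whether the monotonicity property persists for localized sources.

\end{document}
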